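\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\title{Skewincidence and the phase transition for $G$-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call two sets of vertices in a graph $G$ linked if some edge of $G$ joins them. We give an exact formula, valid for every $G$, for the size of a largest family of pairwise linked sets. When $G$ is a path on $n$ vertices, this solves the skewincidence problem of Cohen, Fachini and K\"orner: a largest family omits $(C+o(1))\rho^n/\sqrt n$ sets, where $\rho=1.9146\ldots$ and $C$ is explicit. We also locate the phase transition for $C_n$-intersecting families of $k$-sets, first studied by Bohman, Frieze, Ruszink\'o and Thoma. It occurs at $k=n/4$, and not at the value $0.266\ldots n$ proposed by Johnson and Talbot.
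\end{abstract}

\section{Introduction}

\subsection{Linked families: definition and motivation}
Let $G$ be a finite graph with vertex set $V$, possibly with loops.

\begin{definition}
Two sets $A,B\subseteq V$ are \emph{linked} if some $a\in A$ is adjacent to some $b\in B$. We write $M(G)$ for the largest size of a family of subsets of $V$ in which any two distinct members are linked.
\end{definition}

If $G$ has a loop at every vertex and no other edges, then linked sets are just intersecting sets, and $M(G)=2^{|V|-1}$. If $G$ is the loopless path $P_n$ on $[n]=\{1,\dots,n\}$, linked sets are called \emph{skewincident}. Cohen, Fachini and K\"orner~\cite{CFK} introduced this notion as a bridge between intersection theorems and graph capacities, and raised the following problem.

\begin{problem}\label{prob:skew}
Determine $M(P_n)$. In particular, how fast does $2^n-M(P_n)$ grow?
\end{problem}

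To our knowledge their bounds have not been improved.

\begin{theorem}[Cohen, Fachini and K\"orner]
For all sufficiently large $n$,
\[2^{0.69n}\le 2^n-M(P_n)\le 2^{0.96n}.\]
\end{theorem}

The first inequality holds because the independent sets in a skewincident family form an antichain. This led Falgas-Ravry~\cite{FR} to study antichains of independent sets in $P_n$, and he determined their maximum size up to a constant factor. There are only $2^{0.694\ldots n}$ independent sets, however, so no bound on such antichains can raise the exponent further.

\subsection{$G$-intersecting families in a layer}
For a loopless graph $G$, let $G^\circ$ be obtained by adding a loop at each vertex. A family is \emph{$G$-intersecting} if its members are pairwise linked in $G^\circ$. Let $N(G,k)$ be the largest size of a $G$-intersecting family of $k$-sets. For the edgeless graph, $N(G,k)$ is given by the Erd\H{o}s--Ko--Rado theorem~\cite{EKR}, and its behaviour changes abruptly at $k=n/2$.

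Bohman, Frieze, Ruszink\'o and Thoma~\cite{BFRT} predicted a similar change for the cycle $C_n$. Here the natural family for small $k$ consists of the $k$-sets that meet $\{2,3\}$ or contain $\{1,4\}$.

\begin{conjecture}[Bohman, Frieze, Ruszink\'o and Thoma]\label{conj:BFRT}
There is a constant $c_\star$ such that, for every fixed $\varepsilon>0$ and large $n$,
\[
N(C_n,k)=\begin{cases}
\binom nk-\binom{n-2}{k}+\binom{n-4}{k-2}&\text{if }k\le(c_\star-\varepsilon)n,\\[2pt]
(1-o(1))\binom nk&\text{if }k\ge(c_\star+\varepsilon)n.
\end{cases}
\]
\end{conjecture}

They proved the first formula for small $k$, and Bohman and Martin~\cite{BM} extended it to $k$ up to a constant multiple of $\sqrt n$. The second formula was proved in~\cite{BFRT} for $k>0.32n$.

When $k\sim xn$, the family above has density $1-(1-x)^3(1+x)+o(1)$, which reaches $1/2$ at $x=\alpha=0.266\ldots$. Johnson and Talbot~\cite{JT} proved the second formula for $k\ge(\alpha+\varepsilon)n$ and proposed $\alpha$ as the value of $c_\star$. They also considered the non-uniform problem of estimating $M(G^\circ)$.

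\subsection{Results and structure of the paper}
For $A\subseteq V$, let $A^\perp$ be the set of vertices with no neighbour in $A$. The \emph{closure} of $A$ is $A^{\perp\perp}$, and $A$ is \emph{closed} if it equals its closure. The \emph{class} of a closed set $K$ consists of all sets with closure $K$, and we write $w(K)$ for its size.

\begin{theorem}\label{thm:exact}
For every graph $G$,
\[M(G)=\sum_{\{K,K^\perp\}:\ K\ne K^\perp}\max\{w(K),w(K^\perp)\}+\bigl|\{K:\ K=K^\perp\}\bigr|,\]
where the sum is over unordered pairs of closed sets.
\end{theorem}

Let $F_1=F_2=1,F_3=2,\dots$ be the Fibonacci numbers. Let $\rho=1.9146\ldots=2^{0.937\ldots}$ be the positive solution of
\[\sum_{\ell\ge1}\sqrt{F_\ell}\,\rho^{-\ell-1/2}=1.\]
Let $\xi$ be a random variable with $\mathbb P(\xi=\ell)=\sqrt{F_\ell}\,\rho^{-\ell-1/2}$, and put $\nu=\mathbb E(2\xi+1)$ and $\sigma^2=\operatorname{Var}(\log F_\xi)$. Together with the exact expression~\eqref{eq:path} below, the next theorem settles Problem~\ref{prob:skew}.

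\begin{theorem}\label{thm:skew}
As $n\to\infty$,
\[2^n-M(P_n)=(1+o(1))\frac{\rho^{\,n+6}}{\sigma\nu^{3/2}\sqrt{\pi n}}.\]
\end{theorem}

Our last result locates the phase transition for the cycle and all its powers. Let $C_n^d$ be the graph on $\mathbb Z_n$ in which distinct vertices are adjacent when their cyclic distance is at most $d$.

\begin{theorem}\label{thm:cycle}
For each fixed $d\ge1$ there are constants $C_1,C_2>0$ such that the following hold.
\begin{enumerate}[(i)]
\item If $1\le k\le \frac{n}{2d+2}+\frac{C_1n}{\log^2n}$, then $N(C_n^d,k)\le\left(\frac12+o(1)\right)\binom nk$.
\item If $\frac{n}{2d+2}+\frac{C_2n}{\log n}\le k\le n$, then $N(C_n^d,k)=(1-o(1))\binom nk$.
\end{enumerate}
\end{theorem}

Thus the second formula in Conjecture~\ref{conj:BFRT} holds with $c_\star=1/4$ and with no smaller constant, and the value proposed in~\cite{JT} is incorrect. We do not prove the first formula, so that half of the conjecture remains open.

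Our approach resembles that of~\cite{FR}, where Falgas-Ravry makes a shadow argument work in a poset with irregular degrees. He sorts independent sets $A$ by their out-degree, which is $|A^\perp|$ computed in $P_n^\circ$, and reads this off from the gaps of $A$. He then discards atypical sets by concentration, dissects the rest into pieces on which shadows lose little, and sums over the pieces. We sort sets by $A^\perp$ itself. This finer information lets us choose pieces on which nothing is lost.

Section~\ref{sec:prelim} collects the counting, concentration and summation lemmas. Theorems~\ref{thm:exact} and~\ref{thm:skew} are proved in Section~\ref{sec:skew}, and Theorem~\ref{thm:cycle} in Section~\ref{sec:cycle}. Section~\ref{sec:end} contains some open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Counting closed sets}
The map $A\mapsto A^\perp$ is a polarity in the sense of Birkhoff~\cite{Bir}: it reverses inclusions, and $A\subseteq A^{\perp\perp}$. Hence $A^{\perp\perp\perp}=A^\perp$, and $K\mapsto K^\perp$ is an involution on the closed sets. Two sets with closures $K$ and $K'$ are unlinked if and only if $K'\subseteq K^\perp$.

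\begin{lemma}\label{lem:mono}
If $K\subseteq K'$ are closed, then $w(K)\le w(K')$.
\end{lemma}
\begin{proof}
Suppose $A$ has closure $K$. The closure of $A\cup(K'\setminus K)$ contains both $K$ and $K'\setminus K$ and lies inside $K'$, so it equals $K'$. The map $A\mapsto A\cup(K'\setminus K)$ is injective because $A\subseteq K$.
\end{proof}

We now compute the classes for the path. Let $\mathcal C_n$ be the set of all sequences $I=(\ell_1,\dots,\ell_r)$ of positive integers with $\sum_i(2\ell_i+1)=n+6$, and put
\[a(I)=\prod_{i\text{ odd}}F_{\ell_i},\qquad b(I)=\prod_{i\text{ even}}F_{\ell_i}.\]

\begin{lemma}\label{lem:path}
There is a bijection $(I,J)\mapsto K(I,J)$ from $\mathcal C_n\times\mathcal C_n$ to the closed sets of $P_n$ such that
\[K(I,J)^\perp=K(J,I)\quad\text{and}\quad w(K(I,J))=a(I)b(J).\]
\end{lemma}
\begin{proof}
Let $O$ and $E$ be the sets of odd and even vertices. For $S\subseteq O$ put $S'=S^\perp\cap E$, and for $T\subseteq E$ put $T'=T^\perp\cap O$. Then $(S\cup T)^\perp=T'\cup S'$, so the closure of $S\cup T$ is $S''\cup T''$. Moreover $S=S''$ exactly when $S\cup S'$ is a maximal independent set, and likewise for $T$.

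The closed sets are therefore the sets $K(I,J)=(I\cap O)\cup(J\cap E)$, where $I$ and $J$ are maximal independent sets. The pair $(I,J)$ is determined by $K(I,J)$, and $K(I,J)^\perp=K(J,I)$. The class of $K(I,J)$ consists of the sets $S\cup T$ such that $S\subseteq I\cap O$ has the same neighbourhood as $I\cap O$, and $T\subseteq J\cap E$ has the same neighbourhood as $J\cap E$.

A set $I\subseteq[n]$ is maximal independent if and only if consecutive elements of $I\cup\{-1,n+2\}$ differ by $2$ or $3$. Cut this set at each difference of $3$. We obtain runs of sizes $\ell_1,\dots,\ell_r$, alternately odd and even, starting with an odd run. Here $\sum_i2(\ell_i-1)+3(r-1)=n+3$, so this identifies the maximal independent sets with $\mathcal C_n$.

Regard $-1$ and $n+2$ as always chosen. A set $S\subseteq I\cap O$ then has the same neighbourhood as $I\cap O$ if and only if it contains both ends of every odd run and omits no two consecutive elements of such a run. A run of size $\ell$ admits $F_\ell$ such choices, one for each composition of $\ell-1$ into ones and twos. This gives $a(I)$ choices of $S$. In the same way there are $b(J)$ choices of $T$.
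\end{proof}

\subsection{Concentration}
Put $z(I)=\sqrt{a(I)b(I)}$ and $Z_n=\sum_{I\in\mathcal C_n}z(I)$. From now on a \emph{random element} of $\mathcal C_n$ takes the value $I$ with probability $z(I)/Z_n$. For $I=(\ell_1,\dots,\ell_r)$ and $1\le j\le r/2$, write $c_j=\log(F_{\ell_{2j-1}}/F_{\ell_{2j}})$.

\begin{lemma}\label{lem:conc}
We have $Z_n=(1+o(1))\rho^{(n+6)/2}/\nu$. Moreover, a random element of $\mathcal C_n$ has the following properties.
\begin{enumerate}[(i)]
\item In probability, $n^{-1}\sum_jc_j^2\to\sigma^2/\nu$ and $n^{-1/2}\max_i\ell_i\to0$.
\item For some constant $\gamma>0$, with probability $1-O(e^{-\gamma n})$, each of the values $\log2$ and $\log3$ occurs at least $\gamma n$ times among the $|c_j|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$. They have exponential tails, since $\rho^2>(1+\sqrt5)/2$. Stop at the first $r$ with $\sum_{i\le r}(2\xi_i+1)\ge n+6$, and let $H$ be the event that equality holds.

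The stopped sequence equals a given $I\in\mathcal C_n$ with probability $z(I)\rho^{-(n+6)/2}$. So $Z_n=\rho^{(n+6)/2}\mathbb P(H)$, and conditional on $H$ the stopped sequence is a random element of $\mathcal C_n$. The steps $2\xi_i+1$ take the coprime values $3$ and $5$, so the renewal theorem~\cite[Chapter XIII]{Fel} gives $\mathbb P(H)\to1/\nu$. This proves the first claim. It also shows that it suffices to prove (i) and (ii) without conditioning on $H$.

By the strong law of large numbers $r/n\to1/\nu$, and the average of the $c_j^2$ tends to $2\sigma^2$. Also $\max_{i\le r}\xi_i=O(\log n)$ with probability tending to $1$. This gives (i).

For (ii), consider the first $\lfloor n/(4\nu)\rfloor$ pairs $(\xi_{2j-1},\xi_{2j})$. By Chernoff's bound, outside an event of exponentially small probability, they all occur before we stop, and each of $(1,3)$ and $(1,4)$ makes up a positive proportion of them. Since $F_3=2$ and $F_4=3$, we are done.
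\end{proof}

We turn to the cycle. Fix $d\ge1$, and put $D=2d+1$ and $p_0=1/(D+1)$. Let $\mu_p$ be the law of a random subset of $\mathbb Z_n$ containing each vertex independently with probability $p$. An element of $A\subseteq\mathbb Z_n$ is a \emph{head} of $A$ if none of the $D$ vertices before it lies in $A$. It is a \emph{tail} of $A$ if none of the $D$ vertices after it lies in $A$.

\begin{lemma}\label{lem:heads}
There is a constant $C_0=C_0(d)$ such that, for $L=\lceil C_0\log n\rceil$ and $p\in[p_0,1/2]$, with $\mu_p$-probability $1-o(1)$ every arc of $L$ vertices contains a head.
\end{lemma}
\begin{proof}
Such an arc contains $\lfloor L/(D+1)\rfloor$ disjoint blocks of $D+1$ consecutive vertices. Independently, each block ends in a head with probability $p(1-p)^D\ge p_02^{-D}$. Take $C_0$ large and apply a union bound over the $n$ arcs.
\end{proof}

\subsection{Summation bounds}
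For $\lambda>0$, let $u_j(\lambda)$ be the sum of $\lambda^{\text{number of parts}}$ over all compositions of $j$ with parts in $[D]$, so that $u_0(\lambda)=1$. The second part of the next lemma is a perturbed form of the classical subadditivity of the renewal function.

\begin{lemma}\label{lem:renewal}
Let $\lambda=(1+\delta)/D$ with $\delta\ge0$.
\begin{enumerate}[(i)]
\item For all $j\ge0$, we have $u_j(\lambda)\ge(1+\delta)^{j/D}/D$.
\item If $0\le s\le m<L$ and $\delta\le1/(2D^3L^2)$, then
\[\sum_{j=s}^mu_j(\lambda)\le\sum_{j=0}^{m-s}u_j(\lambda).\]
\end{enumerate}
\end{lemma}
\begin{proof}
The number $u_j^*=u_j(1/D)$ is the probability that a random walk from $0$, with steps uniform on $[D]$, visits $j$. For $j\ge1$ the walk must visit one of $j-D,\dots,j-1$, so
\[u_j^*=\frac1D\sum_{i=1}^Du^*_{j-i}\ge\frac1D,\]
where terms with negative index are zero. A composition of $j$ has between $j/D$ and $j$ parts, so
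\[(1+\delta)^{j/D}u_j^*\le u_j(\lambda)\le(1+\delta)^ju_j^*.\]
This gives (i).

In (ii) we may assume $s\ge1$. Let $s+\eta$ be the first point at or beyond $s$ that the walk visits. Then $\mathbb P(\eta\ge1)\ge u_{s-1}^*(D-1)/D\ge D^{-2}$. By the Markov property,
\[\sum_{j=s}^mu_j^*=\mathbb E\sum_{j=0}^{m-s-\eta}u_j^*\le\sum_{j=0}^{m-s}u_j^*-\mathbb P(\eta\ge1)\,u^*_{m-s}\le\sum_{j=0}^{m-s}u_j^*-D^{-3}.\]
Replacing $u_j^*$ by $u_j(\lambda)$ does not decrease the right-hand side. It increases the left-hand side by at most $L((1+\delta)^L-1)\le2\delta L^2\le D^{-3}$.
\end{proof}

\section{Proof of Theorems~\ref{thm:exact} and~\ref{thm:skew}}\label{sec:skew}

\subsection{Dissection into pairs of classes}
The classes of $K$ and $K^\perp$ play the role that a set and its complement play for intersecting families.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
No member of the class of $K$ is linked to a member of the class of $K^\perp$. So a pairwise linked family meets at most one of these two classes when $K\ne K^\perp$, and contains at most one member of the class when $K=K^\perp$. This gives the upper bound.

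For the lower bound, define a total order $\prec$ on the closed sets by comparing first $w(K)$, then $|K|$, and breaking any remaining ties arbitrarily. By Lemma~\ref{lem:mono}, $K\subseteq K'$ implies $K\preceq K'$. Let $\mathcal F$ consist of the whole class of each closed $K$ with $K^\perp\prec K$, together with each set $K$ satisfying $K=K^\perp$. This family has the claimed size.

Suppose $A,B\in\mathcal F$ are unlinked, with closures $K$ and $K'$. Then $K\subseteq K'^\perp$ and $K'\subseteq K^\perp$, whence
\[K\preceq K'^\perp\preceq K'\preceq K^\perp\preceq K.\]
Thus $K=K'=K^\perp$, and so $A=B=K$.
\end{proof}

The classes partition the power set of $V$. Theorem~\ref{thm:exact} and Lemma~\ref{lem:path} therefore give
\begin{equation}\label{eq:path}
2^n-M(P_n)=\frac12\sum_{I,J\in\mathcal C_n}\min\{a(I)b(J),a(J)b(I)\}+\sum_{I\in\mathcal C_n}\left(\frac{a(I)b(I)}2-1\right).
\end{equation}
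For example, $M(P_n)=1,3,5,11,22$ for $n=1,\dots,5$.

\subsection{Strategy}
Define the \emph{height} of $I\in\mathcal C_n$ to be $h(I)=\log(a(I)/b(I))$. The first sum in~\eqref{eq:path} is dominated by pairs of nearly equal height, so we need a local estimate for $h$.

\begin{lemma}\label{lem:local}
If $I$ and $J$ are independent random elements of $\mathcal C_n$, then
\[\mathbb E\,e^{-|h(I)-h(J)|/2}=(1+o(1))\frac{2\sqrt\nu}{\sigma\sqrt{\pi n}}.\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:skew} from Lemma~\ref{lem:local}]
The classes of the sets $K(I,I)$ are disjoint and consist of independent sets. The path has $F_{n+2}=O(1.62^n)$ independent sets, so the second sum in~\eqref{eq:path} is $O(1.62^n)$, which is negligible. In the first sum,
\[\min\{a(I)b(J),a(J)b(I)\}=z(I)z(J)\,e^{-|h(I)-h(J)|/2}.\]
Hence
\[2^n-M(P_n)=\tfrac12Z_n^2\,\mathbb E\,e^{-|h(I)-h(J)|/2}+O(1.62^n),\]
and Lemmas~\ref{lem:conc} and~\ref{lem:local} complete the proof.
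\end{proof}

\subsection{Heights in the cells}
We dissect $\mathcal C_n$ into cells. Two sequences lie in the same cell if one can be obtained from the other by exchanging $\ell_{2j-1}$ and $\ell_{2j}$ for some values of $j$. The weight $z$ is constant on each cell. Conditional on the cell, the nonzero $c_j$ therefore have independent uniform signs.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
We have $h(I)=\beta+\sum_jc_j$, where $\beta=\log F_{\ell_r}$ if $r$ is odd and $\beta=0$ otherwise. Averaging within each cell,
\[\phi_n(t):=\mathbb E\,e^{\mathrm ith(I)}=\mathbb E\Bigl[e^{\mathrm it\beta}\prod_j\cos(tc_j)\Bigr].\]
Both $\beta$ and the $|c_j|$ are at most $\max_i\ell_i$. So Lemma~\ref{lem:conc}(i) and bounded convergence give
\[\phi_n(s/\sqrt n)\to e^{-\sigma^2s^2/(2\nu)}\]
for each fixed $s$. Lemma~\ref{lem:conc}(ii) gives
\[|\phi_n(t)|\le|\cos(t\log2)\cos(t\log3)|^{\gamma n}+O(e^{-\gamma n}).\]
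The product of the two cosines has absolute value at most $e^{-t^2/2}$ for $|t|\le1$. Its absolute value is less than $1$ for every $t\ne0$, because $\log2/\log3$ is irrational. By dominated convergence, for each fixed $T>0$ and each continuous function $\psi$,
\begin{equation}\label{eq:compact}
\sqrt n\int_{-T}^T\psi(t)|\phi_n(t)|^2\,dt\to\psi(0)\frac{\sqrt{\pi\nu}}{\sigma}.
\end{equation}

For large $t$ we use a standard majorant argument (see~\cite[Chapter 7]{Mon}). Put $W=h(I)-h(J)$, so that $|\phi_n(t)|^2=\mathbb E\,e^{\mathrm itW}$. The function $\Lambda(t)=\max\{0,1-|t|/2\}$ has nonnegative Fourier transform $\widehat\Lambda$. Hence, uniformly in $\tau$,
\[\int\Lambda(t-\tau)|\phi_n(t)|^2dt=\mathbb E\bigl[e^{\mathrm i\tau W}\widehat\Lambda(W)\bigr]\le\mathbb E\,\widehat\Lambda(W)=\int\Lambda(t)|\phi_n(t)|^2dt.\]
The right-hand side is $O(n^{-1/2})$ by~\eqref{eq:compact}. So the integral of $|\phi_n|^2$ over any interval of length $2$ is $O(n^{-1/2})$.

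Finally, by Fourier inversion,
\[\mathbb E\,e^{-|W|/2}=\frac1{2\pi}\int_{-\infty}^{\infty}\frac{|\phi_n(t)|^2}{1/4+t^2}\,dt.\]
For $T\ge1$, the range $|t|>T$ contributes $O(T^{-1}n^{-1/2})$. Apply~\eqref{eq:compact} to the range $|t|\le T$, and then let $T\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cycle}}\label{sec:cycle}
In this section two subsets of $\mathbb Z_n$ are linked if they contain points at cyclic distance at most $d$. For $p=p_0+\varepsilon\in[p_0,1/2]$, write $\lambda=p/(1-p)=(1+\delta)/D$. Then $\mu_p(\{A\})=(1-p)^n\lambda^{|A|}$. Also $\delta=(D+1)\varepsilon/(1-p)$, so
\begin{equation}\label{eq:delta}
\varepsilon\le\delta\le2(D+1)\varepsilon.
\end{equation}

\subsection{Dissection into cells}
Let $L$ be as in Lemma~\ref{lem:heads}. A \emph{frame} is a set $X=\{x_1,\dots,x_r\}\subseteq\mathbb Z_n$, listed in cyclic order, whose gaps $t_i=x_{i+1}-x_i$ all satisfy $D+1\le t_i\le L$. Indices are taken modulo $r$. Put
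\[m_i=t_i-D-1,\qquad y_i=x_{i+1}-d-1.\]
Let $\mathcal P_X$ be the family of sets whose heads are exactly $x_1,\dots,x_r$. Let $\mathcal Q_X$ be the family of sets whose tails are exactly $y_1,\dots,y_r$.

Call an increasing sequence of vertices with steps in $[D]$ a \emph{cluster}. A member of $\mathcal P_X$ is obtained by choosing, for each $i$, a cluster that starts at $x_i$ and ends at $x_i+j_i$, where $0\le j_i\le m_i$. The clusters with a given value of $j_i$ have total weight $\lambda u_{j_i}(\lambda)$, where each vertex has weight $\lambda$.

Since $y_i-y_{i-1}=t_i$, a member of $\mathcal Q_X$ is obtained in the same way from clusters that end at $y_i$ and start at $y_i-j_i'$, where $0\le j_i'\le m_i$. Consequently
\begin{equation}\label{eq:equal}
\mu_p(\mathcal P_X)=\mu_p(\mathcal Q_X)=(1-p)^n\prod_{i=1}^r\Bigl(\lambda\sum_{j=0}^{m_i}u_j(\lambda)\Bigr).
\end{equation}

The cells $\mathcal P_X$ are pairwise disjoint, and so are the cells $\mathcal Q_X$. Distinct heads of a set are at distance at least $D+1$. Hence, by Lemma~\ref{lem:heads}, the union of the $\mathcal P_X$ has measure $1-o(1)$. By~\eqref{eq:equal}, so does the union of the $\mathcal Q_X$.

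\subsection{Strategy}
\begin{definition}
The \emph{shadow} $\partial\mathcal A$ of a family $\mathcal A\subseteq\mathcal P_X$ consists of those $B\in\mathcal Q_X$ that are unlinked to at least one member of $\mathcal A$.
\end{definition}

Part (i) of the theorem rests on the fact that taking shadows in a cell loses no measure.

\begin{lemma}\label{lem:shadow}
Suppose $0\le\delta\le1/(2D^3L^2)$. Then $\mu_p(\partial\mathcal A)\ge\mu_p(\mathcal A)$ for every frame $X$ and every $\mathcal A\subseteq\mathcal P_X$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}(i) from Lemma~\ref{lem:shadow}]
Take $p=p_0+2C_1/\log^2n$. By~\eqref{eq:delta}, Lemma~\ref{lem:shadow} applies if $C_1$ is small enough. Let $\mathcal F$ be a $C_n^d$-intersecting family of $k$-sets, and let $\mathcal U$ be the family of all sets containing a member of $\mathcal F$.

Any two members of $\mathcal U$, equal or not, are linked. So $\partial(\mathcal U\cap\mathcal P_X)$ is disjoint from $\mathcal U$, and Lemma~\ref{lem:shadow} gives
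\[\mu_p(\mathcal U\cap\mathcal P_X)+\mu_p(\mathcal U\cap\mathcal Q_X)\le\mu_p(\mathcal Q_X).\]
Summing over all frames, we obtain $2\mu_p(\mathcal U)\le1+o(1)$.

We return to the $k$th layer in the usual way (compare~\cite{Fri}). By counting edges between consecutive layers, $\mathcal U$ has density at least $|\mathcal F|/\binom nk$ in every layer from the $k$th upwards. Since $pn-k\ge C_1n/\log^2n$, these layers have total measure $1-o(1)$ by Chebyshev's inequality. Therefore
\[|\mathcal F|\Big/\binom nk\le(1+o(1))\mu_p(\mathcal U)\le\tfrac12+o(1).\qedhere\]
\end{proof}

\subsection{Shadows in the cells}
\begin{proof}[Proof of Lemma~\ref{lem:shadow}]
Let $A$ have law $\mu_p$ conditioned on $\mathcal P_X$, and let $B$ have law $\mu_p$ conditioned on $\mathcal Q_X$. The variables $j_1,\dots,j_r$ describing $A$ are independent, and $j_i$ takes the value $j\in\{0,\dots,m_i\}$ with probability proportional to $u_j(\lambda)$. The same is true of the variables $j_1',\dots,j_r'$ describing $B$.

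Since $m_i<L$, Lemma~\ref{lem:renewal}(ii) shows that
\[\mathbb P(j_i\ge s)\le\mathbb P(j_i'\le m_i-s)=\mathbb P(m_i-j_i'\ge s)\qquad(0\le s\le m_i).\]
We can therefore couple $j_i$ and $j_i'$ so that $j_i+j_i'\le m_i$ always holds. Do this independently for each $i$, and then choose the clusters according to their conditional laws.

In this coupling, the clusters of $A$ and $B$ alternate around the cycle. The distance from the end of the $i$th cluster of $A$ to the start of the $i$th cluster of $B$ is
\[(y_i-j_i')-(x_i+j_i)\ge t_i-d-1-m_i=d+1.\]
The distance from the end of that cluster of $B$ to the next cluster of $A$ is $x_{i+1}-y_i=d+1$. So $A$ and $B$ are always unlinked, and $A\in\mathcal A$ implies $B\in\partial\mathcal A$. The lemma now follows from~\eqref{eq:equal}.
\end{proof}

\subsection{Above the threshold}
Like Johnson and Talbot~\cite{JT}, we take a majority vote over many disjoint parts of the graph. The improvement comes from voting on long arcs, where rare events decide the outcome.

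\begin{proof}[Proof of Theorem~\ref{thm:cycle}(ii)]
We may assume $k\le n/2$, since otherwise any two $k$-sets meet. Put $p=k/n$ and $\ell=\lfloor\frac13\log_2n\rfloor$, and fix $m=\lfloor n/\ell\rfloor$ disjoint arcs of $\ell$ vertices each.

A set $A$ \emph{misses} an arc $R$ if $A\cap R=\emptyset$. It \emph{spans} $R$ if $A\cap R$ is a cluster containing both ends of $R$. Let $f(A)$ and $g(A)$ be the numbers of our arcs that $A$ spans and misses respectively, and put
\[\mathcal U=\{A:\ f(A)>g(A)\}.\]
If $A$ spans $R$, then every vertex of $R$ is within distance $d$ of $A$, so any set unlinked to $A$ misses $R$. If $A,B\in\mathcal U$ were unlinked, we would have
\[f(A)\le g(B)<f(B)\le g(A)<f(A),\]
which is impossible. Thus $\mathcal U$ is $C_n^d$-intersecting.

Under $\mu_p$, an arc is missed with probability $(1-p)^\ell\ge n^{-1/3}$. By Lemma~\ref{lem:renewal}(i), it is spanned with probability
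\[(1-p)^\ell\lambda u_{\ell-1}(\lambda)\ge(1-p)^\ell D^{-2}(1+\delta)^{(\ell-1)/D}.\]
By~\eqref{eq:delta} we have $\delta\ge C_2/\log n$. So this probability is at least $2(1-p)^\ell$ once $C_2$ and $n$ are large enough.

Hence $f(A)-g(A)$ is a sum of $m$ independent variables in $[-1,1]$, each with mean at least $n^{-1/3}$. Hoeffding's inequality~\cite{Hoe} gives
\[1-\mu_p(\mathcal U)\le\exp\left(-mn^{-2/3}/2\right)=o(1/n).\]
The $k$th layer is the most likely one under $\mu_p$, so it has measure at least $1/(n+1)$. It follows that $\mathcal U$ contains all but a $o(1)$ proportion of the $k$-sets.
\end{proof}

\section{Concluding remarks}\label{sec:end}

\subsection{Below the threshold}
For $k=\lfloor n/4\rfloor$, the family described before Conjecture~\ref{conj:BFRT} and Theorem~\ref{thm:cycle} together give
\[\frac{121}{256}-o(1)\le N(C_n,k)\Big/\binom nk\le\frac12+o(1).\]
If the conjecture is true, the density thus jumps to $1$ from a value strictly below $1/2$. This differs from the Erd\H{o}s--Ko--Rado theorem, where the density of a star rises to $1/2$ at the transition.

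\begin{question}
Is $N(C_n,k)=\binom nk-\binom{n-2}k+\binom{n-4}{k-2}$ for all large $n$ and all $2\le k\le n/4$?
\end{question}

It would also be interesting to close the gap between the terms $n/\log^2n$ and $n/\log n$ in Theorem~\ref{thm:cycle}.

\subsection{Other graphs}
Theorem~\ref{thm:exact} holds for every graph, but our cells in Section~\ref{sec:cycle} rely on the cyclic order of the vertices.

\begin{problem}
Let $G$ be the $m\times m$ toroidal grid. Determine the infimum of those $x$ for which $N(G,\lfloor xm^2\rfloor)=(1-o(1))\binom{m^2}{\lfloor xm^2\rfloor}$ as $m\to\infty$.
\end{problem}

\end{document}
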